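\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{DEF}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\sig}{\sigma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A Short Proof of Integro-Differential Homogenization]
{A Short Proof of Stochastic Homogenization for Nonlinear
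Integro-Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Homogenization, Nonlocal Elliptic Equations, Isaacs Equations,
Ergodic Theorem}

\begin{abstract}
We give a short, self-contained proof of Schwab's homogenization theorem for
integro-differential Bellman and Isaacs equations in stationary ergodic media.
The correctors are built from the minimum and the maximum of finitely many
solutions of the discounted equation. This replaces the obstacle problem and
the subadditive ergodic theorem, while an entropy computation replaces the
nonlocal Aleksandrov--Bakelman--Pucci estimate. The proof also covers all even,
homogeneous kernels comparable to that of the fractional Laplacian, for which
Schwab's result was conditional.
\end{abstract}

\maketitle

\section{Introduction And Main Result}\label{sec:Intro}

\subsection{A Brief Introduction}
Let $D\subset\R^n$ be a bounded open set and $(\Omega,\mathcal F,\PP)$ a
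probability space. This note concerns the limit as $\ep\to0$ of the viscosity
solutions of
\begin{equation}\label{eq:main}
F\Big(u^\ep,\frac x\ep,\om\Big)=0\ \text{ in } D,\qquad
u^\ep=g\ \text{ in }\R^n\setminus D,
\end{equation}
where, with $\delta u(x,y)=u(x+y)+u(x-y)-2u(x)$,
\begin{equation*}
F\Big(u,\frac x\ep,\om\Big)=\inf_\alpha\sup_\beta
\Big\{f^{\alpha\beta}\Big(\frac x\ep,\om\Big)
+\int_{\R^n}\delta u(x,y)\,K^{\alpha\beta}\Big(\frac x\ep,y,\om\Big)dy\Big\}.
\end{equation*}
Schwab \cite{Sc13} proved that, for stationary ergodic coefficients and a class
of kernels of order $\sig\in(0,2)$, the solutions converge almost surely to the
solution of a deterministic, translation invariant problem
\begin{equation}\label{eq:eff}
\bar F(\bar u,x)=0\ \text{ in } D,\qquad \bar u=g\ \text{ in }\R^n\setminus D.
\end{equation}
We prove this theorem by a more direct route. Beyond textbook analysis, the
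only result we quote is the ordinary ergodic theorem.

\subsection{Main Theorems and Propositions}
The hypotheses and notation are set out in Sections \ref{sec:Assume} and
\ref{sec:Notation}. The first statement is \cite[Theorem 1.1]{Sc13}.

\begin{thm}\label{thm:main}
Assume \eqref{eq:stat}--\eqref{eq:scal} and \eqref{eq:quad}. There are a set
$\tilde\Omega$ of full measure and a deterministic, translation invariant
operator $\bar F$, elliptic with respect to the extremal operators $M^\pm$ of
$F$, with the following property. Let $\om\in\tilde\Omega$, let $g$ be bounded
and uniformly continuous, and suppose that \eqref{eq:main} has at most one
solution for each $\ep$. Then \eqref{eq:main} and \eqref{eq:eff} have unique
solutions $u^\ep$ and $\bar u$, and $u^\ep\to\bar u$ uniformly as $\ep\to0$.
\end{thm}

\begin{thm}\label{thm:general}
Theorem \ref{thm:main} remains true with \eqref{eq:pointwise} in place of
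\eqref{eq:quad}.
\end{thm}

\begin{rem}
In \cite[Theorem 1.2]{Sc13} the second statement is conditional on
\cite[Conjecture 1.9]{Sc13}. The example of Jiang and Xu \cite{JX} shows that
this conjecture is false. Their kernel is not homogeneous in $y$, so it does not
conflict with Theorem \ref{thm:general}.
\end{rem}

Both theorems follow from the existence of small one-sided correctors. In the
next statement, $G$ is the function for which
$F(u,x/\ep,\om)=G(\DD u(x),x/\ep,\om)$, and $\DD u(x)\in X$ is an analogue of
the Hessian of order $\sig$.

\begin{prop}[Solving The ``Corrector'' Inequalities]\label{prop:corr}
There are a function $\bar G:X\to\R$ and a set $\tilde\Omega$ of full measure
such that the following holds for all $\om\in\tilde\Omega$, $p\in X$ and
$\eta,R>0$. For every sufficiently small $\ep$ there are continuous functions
$w^\pm_\ep$ with $|w^\pm_\ep|\le\eta$ in $\R^n$ which satisfy, in the viscosity
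sense in $B_R$,
\begin{equation*}
G\Big(p+\DD w^+_\ep,\frac x\ep,\om\Big)\le\bar G(p)+\eta,\qquad
G\Big(p+\DD w^-_\ep,\frac x\ep,\om\Big)\ge\bar G(p)-\eta .
\end{equation*}
\end{prop}

We first obtain these inequalities outside a set of small measure. They are then
repaired with a deterministic statement, which plays the role of the
``comparison with measurable ingredients'' in \cite{Sc13}.

\begin{prop}[Small Barriers For Small Sets]\label{prop:small}
For all $\eta,R>0$ there is $\kappa>0$ such that, for each closed set
$E\subset\bar B_R$ with $|E|<\kappa$, some $h\in C^2_b(\R^n)$ satisfies
\begin{equation*}
|h(x)|\le\eta\quad\text{and}\quad M^+(h,x)\le\eta-\one_E(x)
\qquad\text{for all }x\in\R^n.
\end{equation*}
\end{prop}

\subsection{Organization of The Paper}
Section \ref{sec:Background} discusses earlier work and the idea of the proof.
The new step is in Section \ref{sec:Discount}. Section \ref{sec:Corrector}
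proves the two propositions, and Section \ref{sec:Proof} proves the theorems.
The Appendix contains standard facts on viscosity solutions, of the kind quoted
in \cite{Sc13}. We include their proofs in order to show that uniqueness need
not be assumed for any equation other than \eqref{eq:main}.

\subsection{Assumptions}\label{sec:Assume}
Fix $n\ge1$, $\sig\in(0,2)$ and $\lambda,\Lambda,C_0>0$, and let $S$ be the unit
sphere of $\R^n$.

\smallskip
\textbf{\underline{Stationary Ergodic:}}
A jointly measurable, measure preserving group $(\tau_z)_{z\in\R^n}$ acts on
$\Omega$, its invariant events have probability $0$ or $1$, and
\begin{equation}\label{eq:stat}
K^{\alpha\beta}(x+z,y,\om)=K^{\alpha\beta}(x,y,\tau_z\om),\qquad
f^{\alpha\beta}(x+z,\om)=f^{\alpha\beta}(x,\tau_z\om).
\end{equation}

\textbf{\underline{Boundedness:}} For all $\alpha,\beta,x,\om$,
\begin{equation}\label{eq:bdd}
|f^{\alpha\beta}(x,\om)|\le C_0 .
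\end{equation}

\textbf{\underline{Scaling:}} The kernels have the form
\begin{equation}\label{eq:scal}
K^{\alpha\beta}(x,y,\om)=a^{\alpha\beta}(x,y/|y|,\om)\,|y|^{-n-\sig},
\qquad a^{\alpha\beta}(x,\cdot,\om)\in\A .
\end{equation}

\textbf{\underline{Ellipticity:}} The class $\A$ of even functions on $S$ is one
of
\begin{align}
\A&=\{\theta\mapsto\theta^TA\theta:\ A=A^T,\ 0\le A\le\Lambda\Id,\
\Tr A\ge\lambda\},\label{eq:quad}\\
\A&=\{a\in L^\infty(S):\ a\text{ is even},\ \lambda\le a\le\Lambda\}.
\label{eq:pointwise}
\end{align}

\textbf{\underline{Conventions:}}
We spell out two requirements that are tacit in \cite{Sc13}. First, for
$\phi\in C_b^2(\R^n)$, $F(\phi,x,\om)$ is measurable in $\om$ and continuous in
$x$. The continuity is part of the definition of an elliptic operator used
there. Second, $\partial D$ must have some regularity, since in a punctured ball
even the fractional Laplacian may have no continuous solution. In \cite{Sc13}
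this enters through a quoted boundary estimate. We ask only that
\begin{equation}\label{eq:domain}
\liminf_{r\to0}r^{-n}|B_r(\xi)\setminus D|>0
\quad\text{for every }\xi\in\partial D,
\end{equation}
which holds in every Lipschitz domain. See also Remark \ref{rem:domain}.

\subsection{Notation}\label{sec:Notation}
\begin{enumerate}
\item $X$ is the separable space of even functions in $L^1(S)$, and
$\ip ap=\int_S ap$. Unless otherwise stated, $C$ and $c$ are positive constants
depending only on $n,\sig,\lambda,\Lambda$.

\item A \emph{test function at $x$} is a Borel function $\phi$ on $\R^n$ that is
$C^2$ near $x$ and has $(1+|y|)^{-\sig/2}\phi(y)$ bounded. We define
$\DD\phi(x)\in X$ by
\[
\DD\phi(x)(\theta)=\int_0^\infty\delta\phi(x,r\theta)\,r^{-1-\sig}dr .
\]
The map $\DD\phi$ is continuous near $x$, because translations are continuous in
$L^1_{\rm loc}$. Also $\DD[\ep^\sig\phi(\cdot/\ep)](\ep x)=\DD\phi(x)$.

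\item $m^+(p)=\sup_{a\in\A}\ip ap$ and $m^-(p)=-m^+(-p)$. The extremal operators
are $M^\pm(u,x)=m^\pm(\DD u(x))$. For \eqref{eq:quad} they are the operators
$M_A^\pm$ of \cite{Sc13}. For \eqref{eq:pointwise} they lie between the
operators $M_{CS}^\pm$ of \cite{Sc13}, so ellipticity with respect to them is a
stronger property.

\item We write
$G(p,x,\om)=\inf_\alpha\sup_\beta\{f^{\alpha\beta}(x,\om)
+\ip{a^{\alpha\beta}(x,\cdot,\om)}p\}$. Then
$|G(p,x,\om)|\le C_p:=C_0+\Lambda\norm p_X$ and
\begin{equation}\label{eq:ell}
m^-(p-q)\le G(p,x,\om)-G(q,x,\om)\le m^+(p-q)\le\Lambda\norm{p-q}_X .
\end{equation}
Every smooth $p\in X$ equals $\DD\phi(x)$ for
$\phi(x+r\theta)=\chi(r)p(\theta)$ with a suitable
$\chi\in C_c^\infty(0,\infty)$. By density, $G$ is continuous in $x$ and
measurable in $\om$.

\item A bounded upper semicontinuous $u$ on $\R^n$ is a \emph{subsolution} of
$G(\DD u,x)=b(x)$ in $U$ if $G(\DD\phi(x),x)\ge b(x)$ whenever $x\in U$ and a
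test function $\phi$ at $x$ touches $u$ from above. This means $\phi\ge u$ in
$\R^n$ and $\phi(x)=u(x)$. Supersolutions are defined symmetrically, and a
solution is both. For a Dirichlet problem we also require $u=g$ outside $D$.

\item $v^*$ and $v_*$ are the upper and lower semicontinuous envelopes of $v$,
and $\zeta(y)=|y|^2/(1+|y|^2)$.
\end{enumerate}

\section{Background and Main Ideas}\label{sec:Background}

\subsection{Background}
Caffarelli, Souganidis and Wang \cite{CSW} homogenized fully nonlinear second
order equations by applying the subadditive ergodic theorem to the contact set
of an obstacle problem. Schwab carried this method to nonlocal equations, first
in periodic media \cite{Sc10} and then in random media \cite{Sc13}. The random
case needs regularity for the obstacle problem, a proof that the contact set
spreads evenly, and a recentering argument based on Egorov's theorem. It takes
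several lemmas from \cite{Sc10}, and it rests on the nonlocal
Aleksandrov--Bakelman--Pucci (ABP) estimate of Guillen and Schwab \cite{GS}. The
closest simplification we know is that of Armstrong and Smart \cite{AS}, for
second order equations. It retains the obstacle problem, the subadditive
theorem, the spreading lemma and the ABP estimate. None of these tools is used
below.

We do use several earlier ideas. That an error on a set of small density is
harmless goes back to \cite{CSW}, and that one-sided correctors suffice is used
in \cite{AS}. The discounted equation and the perturbed test function method are
classical; see Evans \cite{Ev}. Lemma \ref{lem:key} chooses a good parameter at
each point from a finite list and discards the rare points which have none. This
is modeled on the proofs of Birkhoff's theorem by Kamae \cite{Ka} and by
Katznelson and Weiss \cite{KW}. We have not seen it used to build correctors.

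The entropy method behind Proposition \ref{prop:small} is not ours. It was found
for differential operators by the AI system Astra, and is explained by Loher,
Mooney, Mouhot, Niebel, Silvestre and Zhu \cite{LMM}. The link between the
kernels \eqref{eq:quad} and second order operators comes from \cite{GS}; see
also Kitano \cite{Ki}. Further nonlocal estimates of ABP type appear in
\cite{Kin} and, as reported in \cite{Fo}, in the manuscript \cite{WN}. We have
not compared their hypotheses with ours, and we claim no priority for
Proposition \ref{prop:small}.

\subsection{Main Ideas For Proposition \ref{prop:corr}}
We want a constant $l$ and a bounded $w$ with $G(p+\DD w,x,\om)\approx l$. In a
periodic medium one takes the solution $v_k$ of $G(p+\DD v_k,x,\om)=v_k/k$ for a
single large $k$. In a random medium the convergence of $v_k/k$ is the main
difficulty, and we bypass it.

The lower limit $l$ of $v_k/k$ is easily seen to be deterministic. If $N$ is
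large, then for most $x$ some $k\le N$ has $v_k(x)/k<l+\eta$. This $k$ depends
on $x$, but the function
\[
\min_{k\le N}\{v_k-k(l+\eta)\}
\]
selects it automatically. Indeed, the good indices are exactly those for which
the expression in braces is negative, and a minimum inherits the supersolution
inequality of the function that attains it. A maximum gives a subsolution with
the \emph{same} $l$, because all we use is that $l$ is a limit point.

\section{Discounted Limits And Correctors Off A Rare Set}\label{sec:Discount}

\subsection{The Discounted Equation}
For $p\in X$ and $k=1,2,\dots$ consider
\begin{equation}\label{eq:disc}
G(p+\DD v,x,\om)=v/k\quad\text{in }\R^n .
\end{equation}

\begin{lem}\label{lem:disc}
Equation \eqref{eq:disc} has a largest subsolution $v^p_k(\cdot,\om)$. It is a
continuous solution, it is measurable in $\om$, and
$v_k^p(x,\om)=v_k^p(0,\tau_x\om)$. For all $x$ and $\om$,
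\begin{equation}\label{eq:discprop}
\frac{|v^p_k|}k\le C_p,\qquad \frac{v_k^p-v_k^q}k\le m^+(p-q),\qquad
\lim_{k\to\infty}\frac{v^p_k(x,\om)-v^p_k(0,\om)}k=0 .
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:disc}]
The constant $-kC_p$ is a subsolution. If $v$ is any subsolution and $t>0$, then
$v/k\le C_p+Ct$ at a maximum point of $v-t(1+|x|^2)^{\sig/4}$. Letting $t\to0$
gives $v\le kC_p$ everywhere. By Lemmas \ref{lem:stab} and \ref{lem:perron}, the
supremum of all subsolutions is a continuous solution. The estimate
\eqref{eq:holder} with $R=k^{1/\sig}$ gives the limit in \eqref{eq:discprop}.

Stationarity follows from maximality. So does the middle inequality, since
\eqref{eq:ell} makes $v_k^p-km^+(p-q)$ a subsolution of the equation for $q$.
Finally, by maximality and Lemma \ref{lem:stab}(ii), $v_k^p(0,\om)$ is an upper
semicontinuous function of $G(\cdot,\cdot,\om)$ for the convergence used in that
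lemma. This topology is separable and metrizable, and its Borel sets are
generated by the evaluations. Hence $v_k^p(0,\cdot)$ is measurable.
\end{proof}

By the limit in \eqref{eq:discprop}, $\liminf_kv^p_k(0,\om)/k$ is invariant
under every $\tau_x$. It is therefore almost surely constant.

\begin{DEF}\label{def:Gbar}
$\bar G(p)$ is the almost sure value of $\liminf_{k\to\infty}v_k^p(0,\om)/k$,
and $\bar F(u,x):=\bar G(\DD u(x))$.
\end{DEF}

From \eqref{eq:discprop} we read off
\begin{equation}\label{eq:ellbar}
|\bar G(p)|\le C_p,\qquad m^-(p-q)\le\bar G(p)-\bar G(q)\le m^+(p-q).
\end{equation}

\subsection{The Minimum And The Maximum}

\begin{lem}\label{lem:key}
Let $p\in X$ and $\eta,\kappa>0$. There is an event $\mathcal E$ with
$\PP(\mathcal E)<\kappa$ such that, for every $\om$, the set
$E(\om)=\{x:\tau_x\om\in\mathcal E\}$ is closed and there are bounded continuous
functions $w^\pm$ which satisfy, in the viscosity sense in $\R^n$,
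\begin{align*}
G(p+\DD w^+,x,\om)&\le\bar G(p)+\eta+2C_p\one_{E(\om)},\\
G(p+\DD w^-,x,\om)&\ge\bar G(p)-\eta-2C_p\one_{E(\om)}.
\end{align*}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Write $l=\bar G(p)$ and $v_k=v_k^p$. Almost surely $l$ is a limit point of
$v_k(0,\om)/k$. Hence, for $N$ large, the event
\[
\mathcal E=\{\om:\ |v_k(0,\om)/k-l|\ge\eta\ \text{ for all }k\le N\}
\]
has probability less than $\kappa$. The set $E(\om)$ is closed because each
$v_k$ is continuous. Put
\[
w^+=\min_{k\le N}\{v_k-k(l+\eta)\},\qquad
w^-=\max_{k\le N}\{v_k-k(l-\eta)\}.
\]
Outside $E(\om)$ we have $w^+<0<w^-$. If $\phi$ touches $w^+$ from below at $x$,
then it also touches $v_k-k(l+\eta)$, where $k$ attains the minimum at $x$.
Therefore
\[
G(p+\DD\phi(x),x,\om)\le\frac{v_k(x)}k=l+\eta+\frac{w^+(x)}k .
\]
This number is less than $l+\eta$ if $x\notin E(\om)$, and it is always at most
$C_p\le l+2C_p$. Likewise, if $\phi$ touches $w^-$ from above at $x$, then
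$G(p+\DD\phi(x),x,\om)\ge v_k(x)/k=l-\eta+w^-(x)/k$ for some $k$. This gives the
second inequality.
\end{proof}

\section{Solving The ``Corrector'' Inequalities}\label{sec:Corrector}

\subsection{Removing The Rare Set}
We use Wiener's form of the ergodic theorem \cite{Wi}: for each event
$\mathcal E$, almost surely
$|\{x\in B_r:\tau_x\om\in\mathcal E\}|/|B_r|\to\PP(\mathcal E)$ as $r\to\infty$.

\begin{proof}[Proof of Proposition \ref{prop:corr}]
Fix $p,\eta,R$. Take $\kappa$ from Proposition \ref{prop:small}, which is proved
below, and apply Lemma \ref{lem:key} with $\kappa/|B_R|$ in place of $\kappa$.
By the ergodic theorem, almost surely the closed set $\ep E(\om)\cap\bar B_R$
has measure less than $\kappa$ for all small $\ep$. Let $h_\ep$ be the function
which Proposition \ref{prop:small} assigns to this set, and put
\[
w_\ep^\pm=\ep^\sig w^\pm(\cdot/\ep)\pm2C_ph_\ep .
\]
Since $h_\ep$ is smooth, it can be absorbed into any test function. Thus
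\eqref{eq:ell} gives, in $B_R$,
\[
G\Big(p+\DD w_\ep^+,\frac x\ep,\om\Big)
\le\bar G(p)+\eta+2C_p\big(\one_{\ep E(\om)}(x)+M^+(h_\ep,x)\big)
\le\bar G(p)+(1+2C_p)\eta,
\]
and the symmetric inequality holds for $w_\ep^-$. Also
$|w_\ep^\pm|\le(1+2C_p)\eta$ for small $\ep$, since $w^\pm$ are bounded.

Let $\tilde\Omega$ be the intersection of these almost sure events over rational
$\eta,R$ and over $p$ in a countable dense subset of $X$. The conclusion extends
to all $p$ because $G$ and $\bar G$ are $\Lambda$-Lipschitz in $p$.
\end{proof}

\subsection{Small Barriers For Small Sets}

\begin{proof}[Proof of Proposition \ref{prop:small}]
By scaling we may take $R=1/4$ and regard $E$ as a subset of the torus
$\T=\R^n/\mathbb Z^n$. If $|E|<e^{-N}$, there is a continuous $\psi$ on $\T$
with $\psi\ge N\one_E$ and $\int_\T e^\psi\le2$. We will find
$h\in C^\infty(\T)$ with
\begin{equation}\label{eq:goal}
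\max_{x\in\T}\big(\psi(x)+M^+(h,x)\big)+\norm h_\infty\le C .
\end{equation}
The first term is nonnegative, as one sees at a minimum point of $h$. Hence
$h/N$ is the required function once $N\ge C/\eta$.

\smallskip
\emph{Step 1: duality.}
The set $\A$ is convex, and compact in the weak topology of $L^2(S)$. Put
$Th(x,a)=\ip a{\DD h(x)}$, and for $f\in C(\T\times\A)$ let
\[
\mathcal N(f)=\inf_{h\in C^\infty(\T)}\big\{\max(f+Th)+\norm h_\infty\big\}.
\]
We must show that $\mathcal N(\psi)\le C$. The functional $\mathcal N$ is
sublinear, and $\min f\le\mathcal N(f)\le\max f$. The Hahn--Banach theorem gives
a linear functional $\pi\le\mathcal N$ with $\pi(\psi)=\mathcal N(\psi)$. Since
$\pi(f)\le\max f$, it is a probability measure on $\T\times\A$. Since
$\mathcal N(\pm Th)\le\norm h_\infty$,
\begin{equation}\label{eq:adjoint}
\Big|\int Th\,d\pi\Big|\le\norm h_\infty\quad\text{for all }h\in C^\infty(\T).
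\end{equation}
Now add to $\pi$ the Lebesgue measure on $\T\times\{a_0\}$, for any $a_0\in\A$.
This preserves \eqref{eq:adjoint} and does not decrease $\int\psi\,d\pi$. It
remains to bound this integral.

\smallskip
\emph{Step 2: the heat flow.}
Let $\LL=\Delta$ in case \eqref{eq:quad}, and let
$\LL\phi(x)=\frac12\int\delta\phi(x,y)|y|^{-n-\sig}dy$ in case
\eqref{eq:pointwise}. For $0<t\le1$ the kernel $P_t$ of $e^{t\LL}$ on $\T$ is a
smooth, even probability density, and its Fourier series shows that
$P_t\le Ct^{-n/\sig}$. Define $\mu=\mu(t,x)$ and $a=a(t,x)$ by
\[
\mu=\int P_t(x-z)\,d\pi(z,b),\qquad \mu\,a=\int P_t(x-z)\,b\,d\pi(z,b).
\]
Then $1\le\mu\le Ct^{-n/\sig}$ and $\int_\T\mu=2$. The function $a$ is smooth
with values in $L^\infty(S)$, and $a(t,x)\in\A$ by convexity. Applying
\eqref{eq:adjoint} to $P_t*h$ gives
\begin{equation}\label{eq:flowed}
\Big|\int_\T\mu\,\ip a{\DD h}\,dx\Big|\le\norm{P_t*h}_\infty .
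\end{equation}
With $\norm\cdot$ denoting the norm of $L^2(S)$, set
\[
H(t)=\int_\T\mu\log\mu,\qquad V(t)=\int_\T\mu\norm a^2 .
\]
Note that $0\le V\le C$. Both $\mu$ and $\mu a$ solve $\partial_tu=\LL u$, and
$\LL$ is symmetric, so
\begin{equation}\label{eq:deriv}
\dot H=\int_\T\log\mu\;\LL\mu,\qquad
\dot V=\int_\T\mu\big(2\ip a{\LL a}-\LL\norm a^2\big).
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
-\dot H\le-C\dot V+Ct^{\sig/2-1}\norm{\log\mu}_\infty .
\end{equation}
The last term is at most $Ct^{\sig/2-1}(1+|\log t|)$, which is integrable on
$(0,1)$. Integrating \eqref{eq:claim} from $t$ to $1$ thus gives $H(t)\le C$.
Since $\psi\mu\le\mu\log\mu+e^\psi$, we obtain
\[
\int\psi\,d\pi=\lim_{t\to0}\int_\T\psi\mu\le C+2 .
\]
So only \eqref{eq:claim} remains to be proved.

\smallskip
\emph{Step 3: proof of \eqref{eq:claim} in case \eqref{eq:quad}.}
The operator $\DD$ has Fourier symbol $-c|\xi\cdot\theta|^\sig$. For a unit
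vector $e$,
\[
\int_S|e\cdot\theta|^\sig\,\theta\otimes\theta\,d\theta
=c\,(\Id+\sig\,e\otimes e).
\]
To see this, integrate against the standard Gaussian instead, and use
$\mathbb E|Z|^{\sig+2}=(1+\sig)\mathbb E|Z|^\sig$ for a standard normal $Z$.
Consequently, if $a(\theta)=\theta^TA\theta$, then
\[
\ip a{\DD(-\Delta)^{1-\sig/2}\phi}=c\Tr(Q\nabla^2\phi),\qquad
Q:=(\Tr A)\Id+\sig A\ge\lambda\Id .
\]
Take $h=(-\Delta)^{1-\sig/2}\log\mu$ in \eqref{eq:flowed}. The scaling of the
Gaussian gives $\norm{(-\Delta)^{1-\sig/2}P_t}_{L^1}\le Ct^{\sig/2-1}$, so an
integration by parts yields
\[
\int_\T\Big(\frac{Q\nabla\mu\cdot\nabla\mu}\mu
+\operatorname{div}Q\cdot\nabla\mu\Big)
\le Ct^{\sig/2-1}\norm{\log\mu}_\infty .
\]
By \eqref{eq:deriv}, $-\dot H=\int|\nabla\mu|^2/\mu$ and
$-\dot V=2\int\mu\norm{\nabla a}^2$. Since $Q$ depends linearly on $a$,
\[
|\operatorname{div}Q\cdot\nabla\mu|
\le\frac\lambda2\,\frac{|\nabla\mu|^2}\mu+C\mu\norm{\nabla a}^2,
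\]
and \eqref{eq:claim} follows.

\smallskip
\emph{Step 4: proof of \eqref{eq:claim} in case \eqref{eq:pointwise}.}
This step is needed only for Theorem \ref{thm:general}. Let $\iint$ denote
integration over $\T\times\R^n$ against $|y|^{-n-\sig}dx\,dy$. A prime indicates
evaluation at $x+y$ in place of $x$. We write $\ell=\log(\mu/\mu')$, and
$a_\theta$ for the value of $a$ at $\theta=y/|y|$. From \eqref{eq:deriv}, and
from \eqref{eq:flowed} with $h=\log\mu$, summation by parts in $x$ gives
\begin{gather*}
-\dot H=\frac12\iint(\mu-\mu')\ell,\qquad
-\dot V=\iint\mu\norm{a-a'}^2,\\
\iint(\mu a_\theta-\mu'a'_\theta)\ell\le\norm{\log\mu}_\infty .
\end{gather*}
The last integrand satisfies
\[
(\mu a_\theta-\mu'a_\theta')\ell\ge\frac\lambda2(\mu-\mu')\ell
-\frac1{2\lambda}\min(\mu,\mu')(a_\theta-a'_\theta)^2 .
\]
Indeed, by symmetry let $\mu\ge\mu'$. Write the left side as
$a_\theta(\mu-\mu')\ell+\mu'(a_\theta-a_\theta')\ell$, and use Young's
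inequality together with $\mu'\ell^2\le(\mu-\mu')\ell$.

It therefore suffices to bound
$J=\iint\min(\mu,\mu')(a_\theta-a_\theta')^2$ by $-C\dot V$. For every point $z$
the integrand of $J$ is at most
$2\mu(a_\theta-a_\theta(z))^2+2\mu'(a'_\theta-a_\theta(z))^2$. Let $r=|y|$ and
average over $z\in B_{r/2}(x+y/2)$, a ball contained in both $B_r(x)$ and
$B_r(x+y)$. Translating $x$ in the second term and integrating in $\theta$, we
get
\[
J\le C\int_\T\mu(x)\int_0^\infty\int_{B_r(x)}\norm{a(x)-a(z)}^2\,dz\,
\frac{dr}{r^{n+1+\sig}}\,dx=-\frac C{n+\sig}\dot V.\qedhere
\]
\end{proof}

\section{The Effective Operator and Proof of Theorems \ref{thm:main} and
\ref{thm:general}}\label{sec:Proof}

The operator $\bar F(u,x)=\bar G(\DD u(x))$ is deterministic and translation
invariant. It is defined whenever $u$ is bounded and $C^{1,1}$ at $x$. By
\eqref{eq:ellbar} it is continuous on open sets where $u$ is $C^2$, and
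\[
M^-(u-v,x)\le\bar F(u,x)-\bar F(v,x)\le M^+(u-v,x).
\]
Thus $\bar F$ is elliptic in the sense of \cite[Definition 3.1]{CS}, the notion
used in \cite{Sc13}.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
Fix $\om$ in the set $\tilde\Omega$ of Proposition \ref{prop:corr}. By Lemma
\ref{lem:dir} and uniqueness, $u^\ep$ exists and is both the largest subsolution
and the smallest supersolution of \eqref{eq:main}. By \eqref{eq:bdry}, the half
relaxed limits
\[
u^+(x)=\limsup_{\ep\to0,\,z\to x}u^\ep(z),\qquad
u^-(x)=\liminf_{\ep\to0,\,z\to x}u^\ep(z)
\]
are bounded and equal $g$ outside $D$.

Suppose that $u^+$ is not a subsolution of \eqref{eq:eff}. By Lemma
\ref{lem:stab}(i) there are $x_0\in D$, $t>0$ and $\phi\in C_b^2(\R^n)$ with
\[
\phi(x_0)=u^+(x_0),\qquad\phi-u^+\ge t\zeta(\cdot-x_0),\qquad
\bar G(p)<0\ \text{ for }p=\DD\phi(x_0).
\]
Choose an open ball $B\subset D$ centered at $x_0$ in which
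$m^+(\DD\phi(x)-p)\le|\bar G(p)|/2$. Then choose $0<\eta<|\bar G(p)|/2$ so that
$u^+\le\phi-5\eta$ outside $B$. Since $\bar D\setminus B$ is compact,
$u^\ep\le\phi-4\eta$ outside $B$ for all small $\ep$.

Take $w_\ep^+$ from Proposition \ref{prop:corr}, with $B_R\supset D$, and put
$\psi^\ep=\phi+w_\ep^+-2\eta$. By \eqref{eq:ell},
$G(\DD\psi^\ep,x/\ep,\om)\le0$ in $B$ in the viscosity sense. Outside $B$ we
have $\psi^\ep>u^\ep$. Hence $\min(u^\ep,\psi^\ep)$ is a supersolution of
\eqref{eq:main}. As $u^\ep$ is the smallest one,
\[
u^\ep\le\psi^\ep\le\phi-\eta\quad\text{in }\R^n
\]
for all small $\ep$. This contradicts $u^+(x_0)=\phi(x_0)$.

So $u^+$ is a subsolution of \eqref{eq:eff}. The symmetric argument with
$w_\ep^-$ shows that $u^-$ is a supersolution. Lemma \ref{lem:comp} gives
$u^+\le u^-$. Therefore $u^\ep$ converges uniformly to $\bar u=u^+=u^-$. This
function solves \eqref{eq:eff}, and by the same lemma it is the only solution.
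\end{proof}

\begin{rem}\label{rem:domain}
The set $\tilde\Omega$ does not depend on $D$ or $g$. Condition
\eqref{eq:domain} is used only in Lemma \ref{lem:dir}. The proof above applies
in any bounded open set in which \eqref{eq:main} has a comparison principle and
the $u^\ep$ are bounded and attain their data uniformly in $\ep$. These are the
properties invoked in \cite[Section 5]{Sc13}.
\end{rem}

\section{Appendix-- Useful Facts}\label{sec:Appendix}

Nothing in this section is random. Here $G(q,x)$, and likewise $G_j$, is any
function that is continuous in $x$, satisfies \eqref{eq:ell}, and has
$G(0,\cdot)$ bounded. This class is preserved by $G\mapsto-G(-q,x)$, which
exchanges subsolutions and supersolutions. For $\nu\ge0$ and an open set $U$ we
consider
\begin{equation}\label{eq:generic}
G(\DD v,x)=\nu v\quad\text{in }U .
\end{equation}
For stability and comparison in greater generality, see \cite{BI} and
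\cite[Sections 4 and 5]{CS}. The H\"older estimate combines the mechanism of
Silvestre \cite{Si} with the doubling of variables of Ishii and Lions \cite{IL}.
That Perron's method yields continuous solutions of nonlocal equations without a
comparison principle was shown by Mou \cite{Mou}.

\subsection{Stability And A Barrier}

\begin{lem}\label{lem:stab}
\textup{(i)} To verify that $u$ is a subsolution at $x$, it suffices to use
functions $\phi\in C^2_b(\R^n)$ with $\phi(x)=u(x)$ and
$\phi-u\ge t\zeta(\cdot-x)$ for some $t>0$.

\textup{(ii)} Suppose that $G_j(q,\cdot)\to G(q,\cdot)$ locally uniformly for
each $q$, and that $u_j$ are uniformly bounded subsolutions of
\eqref{eq:generic} for $G_j$. Then $u(x)=\limsup_{j\to\infty,\,z\to x}u_j(z)$ is
a subsolution for $G$.

\textup{(iii)} If the supremum $v$ of a nonempty family of subsolutions is
bounded, then $v^*$ is a subsolution.
\end{lem}

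\begin{proof}[Proof of Lemma \ref{lem:stab}]
(i) Let $\phi$ be any test function touching $u$ from above at $x$. Let $\chi$
be a cutoff equal to $1$ near $x$ and supported where $\phi$ is $C^2$. Take
uniformly bounded $u_j\in C_b^2$ with $u_j\ge u$ and $u_j\to u$ pointwise. Test
with $\chi\phi+(1-\chi)u_j+\zeta(\cdot-x)/j$, let $j\to\infty$, and use
$\chi\phi+(1-\chi)u\le\phi$.

(ii) Let $\phi$ be as in (i), and let $\bar B\subset U$ be a closed ball
centered at $x$. Along a subsequence, $c_j=\max_{\bar B}(u_j-\phi)$ tends to $0$
and is attained at points $x_j\to x$. The test function
$\phi_j=\max(\phi+c_j,u_j)$ touches $u_j$ at $x_j$. The difference
$\phi_j-\phi-c_j$ vanishes on $\bar B$ and tends to $0$ boundedly and pointwise.
Hence $\DD\phi_j(x_j)\to\DD\phi(x)$ in $X$, and the inequality passes to the
limit.

(iii) The maximum of two subsolutions is a subsolution, so we may assume that
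the family is uniformly bounded. Given $x$, choose members $u_j$ and points
$x_j\to x$ with $u_j(x_j)\to v^*(x)$. A function touching $v^*$ from above at
$x$ then also touches the limit $u$ of (ii).
\end{proof}

\begin{lem}\label{lem:barrier}
For each $\kappa>0$ there are $\gamma\in(0,\sig/2]$ and $c_\kappa>0$ with the
following property. Let $\rho\ge0$,
$\varphi_\rho(y)=(\rho^2+|y|^2)^{\gamma/2}$ and $r=(\rho^2+|x|^2)^{1/2}>0$. If
$E\subset B_{4r}(x)$ is a Borel set with $x\notin\bar E$ and $|E|\ge\kappa r^n$,
then
\[
M^+(\varphi_\rho-\kappa r^\gamma\one_E,x)\le-c_\kappa r^{\gamma-\sig}.
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:barrier}]
By scaling let $r=1$. For $|y|\le1/2$ we have
$\delta\varphi_\rho(x,y)\le4\gamma|y|^2$. For all $y$, by convexity in $\gamma$,
\[
\delta\varphi_\rho(x,y)\le2\big((1+|y|)^\gamma-1\big)
\le(4\gamma/\sig)(1+|y|)^{\sig/2}.
\]
So $M^+(\varphi_\rho,x)\le C\gamma$. Next, each $a\in\A$ satisfies
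$a(\theta)\ge(\lambda/n)(e\cdot\theta)^2$ for some unit vector $e$, and at least
half of $E-x$ lies outside the slab $\{|e\cdot y|<c\kappa\}$. Thus
$M^-(\one_E,x)$ has a positive lower bound depending only on
$\kappa,n,\sig,\lambda$. Now take $\gamma$ small.
\end{proof}

\subsection{Perron's Method}

\begin{lem}\label{lem:perron}
Let $v$ be a subsolution of \eqref{eq:generic}, and suppose that no other
subsolution lies above $v$ and equals $v$ outside $U$. Then $v$ is continuous in
$U$ and satisfies the supersolution inequality there. There is
$\gamma=\gamma(n,\sig,\lambda,\Lambda)>0$ such that, if $B_{2R}(x_0)\subset U$
and $|x-x_0|<R/2$, then
\begin{equation}\label{eq:holder}
|v(x)-v(x_0)|\le C\big(\sup|v|+R^\sig\sup|G(0,\cdot)-\nu v|\big)
\big(|x-x_0|/R\big)^\gamma .
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:perron}]
We first show that, for a test function $\psi$ at $z\in U$,
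\begin{equation}\label{eq:bump}
\psi\le v\ \text{ and }\ \psi(z)=v_*(z)
\quad\Longrightarrow\quad G(\DD\psi(z),z)\le\nu\psi(z).
\end{equation}
If this fails, there are $t,r>0$ such that $\hat\psi=\psi-t\zeta(\cdot-z)+s$ is
a classical subsolution in $B_{2r}(z)\subset U$ for all small $s>0$. For $s$
small, $\hat\psi<v$ outside $B_r(z)$. Then $\max(v,\hat\psi)$ is a subsolution
which exceeds $v$ somewhere near $z$, a contradiction.

It remains to prove \eqref{eq:holder}, which also gives $v=v_*$ in $U$. After
rescaling we may assume that $x_0=0$, $R=1$ and $|v|\le1/2$, and that the
following holds at points of $B_2$: functions touching $v$ from above have
$M^+\ge-1$, and functions $\psi$ as in \eqref{eq:bump} have $M^-\le1$. Use Lemma
\ref{lem:barrier} with $\kappa=\frac12\min(1,|B_3\setminus B_2|)$. Fix a smooth
$\chi\ge0$ equal to $0$ in $B_{1/2}$ and to $1$ outside $B_1$. Suppose that, for
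some $L\ge1$ and $\rho>0$,
\[
\Phi(x,z)=v(x)-v_*(z)-L\varphi_\rho(x-z)-\chi(x)
\]
is positive somewhere. Then $\Phi$ attains its maximum at a point $(x,z)$ with
$|x|<1$ and $r:=(\rho^2+|x-z|^2)^{1/2}<1$. The functions
\begin{align*}
\phi(y)&=v(x)+L\big(\varphi_\rho(y-z)-r^\gamma\big)+\chi(y)-\chi(x),\\
\psi(y)&=v_*(z)-L\big(\varphi_\rho(y-x)-r^\gamma\big)
\end{align*}
satisfy $\psi\le v\le\phi$, $\phi(x)=v(x)$ and $\psi(z)=v_*(z)$. On the annulus
$B_{3r}(x)\setminus B_{2r}(x)$,
\[
\phi(y)-\psi(y)=\Phi(x,z)+\chi(y)
+L\big(\varphi_\rho(y-z)+\varphi_\rho(y-x)-r^\gamma\big)\ge Lr^\gamma .
\]
So one of $\phi-v$ and $v-\psi$ is at least $Lr^\gamma/2$ on a set $E$ filling
half of the annulus. In the first case we test with
$\phi-\kappa Lr^\gamma\one_E$ at $x$, and in the second with
$\psi+\kappa Lr^\gamma\one_E$ at $z$. In either case Lemma \ref{lem:barrier}
gives $c_\kappa L\le c_\kappa Lr^{\gamma-\sig}\le C$. Hence $\Phi\le0$ for a
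fixed large $L$ and every $\rho>0$. Letting $\rho\to0$ proves \eqref{eq:holder}.
\end{proof}

\subsection{The Dirichlet Problem}

\begin{lem}\label{lem:dir}
Let $|G(0,\cdot)|\le C_0$. The problem $G(\DD u,x)=0$ in $D$, $u=g$ outside $D$,
has a largest subsolution and a smallest supersolution, and both are solutions.
For $\xi\in\partial D$ and $\eta>0$ there are $L,\gamma>0$, independent of $G$,
such that every solution satisfies
\begin{equation}\label{eq:bdry}
|u(x)-g(\xi)|\le\eta+L|x-\xi|^\gamma\quad\text{for }x\in D .
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:dir}]
By \eqref{eq:domain} and the boundedness of $D$, there is $\kappa\in(0,1/2)$
such that $E_r=\{y\notin D:2\kappa r\le|y-\xi|<r\}$ has measure at least
$\kappa r^n$ for every $r>0$. Take $\gamma$ from Lemma \ref{lem:barrier}, and
$L$ so large that $|g(y)-g(\xi)|\le\eta+\frac L2|y-\xi|^\gamma$ outside $D$. Let
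$b^\pm=g(\xi)\pm(\eta+L|\cdot-\xi|^\gamma)$ in $D$ and $b^\pm=g$ outside $D$.
For $x\in D$ and $r=|x-\xi|$,
\[
b^+\le g(\xi)+\eta+L\big(|\cdot-\xi|^\gamma-\kappa r^\gamma\one_{E_r}\big),
\]
with equality in $D$. Hence
$G(\DD b^+(x),x)\le C_0-c_\kappa L(\diam D)^{\gamma-\sig}<0$ if $L$ is large.

If $u$ is a subsolution, then $u-b^+$ is upper semicontinuous, vanishes outside
$D$, and cannot have a positive maximum in $D$. So $u\le b^+$. Symmetrically,
$b^-$ is a subsolution and lies below every supersolution. This proves
\eqref{eq:bdry}.

The supremum $v$ of all subsolutions satisfies $b^-\le v\le b^+$ for every $\xi$
and $\eta$, so it is continuous at each point outside $D$. By Lemma
\ref{lem:stab}(iii), $v=v^*$ is a subsolution, and by Lemma \ref{lem:perron} it
is a solution. Supersolutions are treated symmetrically.
\end{proof}

\begin{lem}[Comparison for \eqref{eq:eff}]\label{lem:comp}
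If $u$ is a subsolution and $v$ is a supersolution of \eqref{eq:eff}, then
$u\le v$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
Suppose that $d=\sup(u-v)>0$. By semicontinuity and the uniform continuity of
$g$, we have $u(x)-v(z)\le d/2$ whenever $|x-z|$ is small and one of $x,z$ lies
outside $D$. So for small $t>0$ the function $u(x)-v(z)-|x-z|^2/t$ attains its
maximum, which is at least $d$, at some $(x,z)\in D\times D$. Comparing with the
points $(x\pm y,z\pm y)$ gives
\[
\delta u(x,y)-\delta v(z,y)\le-d\,\one_{\{|y|>\diam D\}} .
\]
The maximum provides paraboloids touching $u$ from above at $x$ and $v$ from
below at $z$. Let $\phi$ and $\psi$ equal these paraboloids in $B_s(x)$ and
$B_s(z)$, and equal $u$ and $v$ elsewhere. Then for small $s$
\[
\DD\phi(x)-\DD\psi(z)\le\frac{4s^{2-\sig}}{(2-\sig)t}
-\frac d{\sig(\diam D)^{\sig}}<0 .
\]
By \eqref{eq:ellbar} this contradicts
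$\bar G(\DD\phi(x))\ge0\ge\bar G(\DD\psi(z))$.
\end{proof}

\end{document}
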